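\documentclass[10pt]{article}
\usepackage{amsmath, geometry, amssymb, amsthm}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\Fss}{\textnormal{Frob-ss}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\RS}{RS}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmss}{Theorem 1$^{\mathrm{ss}}$}
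\newtheorem*{thmone}{Theorem 1}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A short proof of Varma's local-global compatibility theorem when $\ell \neq p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be a regular algebraic cuspidal automorphic representation of $\GL_n$ over a CM or totally real field. Varma showed that at each prime $v \nmid p$ the $p$-adic Galois representation of $\pi$ agrees with the local Langlands parameter of $\pi_v$ up to semisimplification, and that its monodromy is bounded by that of the parameter. We give a short proof which does not construct the Galois representation a second time. An element of the Weil group at $v$ is a limit of Frobenius elements at good primes, and the Hecke operators at those primes converge on $p$-adic cusp forms to an element of the Bernstein center at $v$. Compatibility at $v$ follows from compatibility at the good primes by passing to the limit.
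\end{abstract}

\section{Introduction}

Fix a prime $p$ and an isomorphism $\imath: \Qpbar \to \bC$. Suppose that $F$ is a CM or totally real field and that $\pi$ is a cuspidal automorphic representation of $\GL_n(\bA_F)$ which is regular algebraic, meaning that the infinitesimal character of $\pi_\infty$ is that of an irreducible algebraic representation of $\RS^F_\bQ \GL_n$. By Harris--Lan--Taylor--Thorne \cite[Theorem A]{HLTT}, or Scholze \cite{Scholze}, there is a unique continuous semisimple representation
$$r_{p,\imath}(\pi): \Gal(\overline{F}/F) \longrightarrow \GL_n(\Qpbar)$$
which, for all but finitely many primes $w$ of $F$, is unramified at $w$ and satisfies
\begin{equation}\label{good}
\WD(r_{p,\imath}(\pi)|_{G_{F_w}})^{\sss} \cong \imath^{-1}\rec_{F_w}(\pi_w|\det|_w^{(1-n)/2})^{\sss}.
\end{equation}
This paper gives a new proof of the following two theorems of Varma \cite{V}.

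\begin{thmss}
For every prime $v \nmid p$ of $F$,
$$\WD(r_{p,\imath}(\pi)|_{G_{F_v}})^{\sss} \cong \imath^{-1}\rec_{F_v}(\pi_v|\det|_v^{(1-n)/2})^{\sss}.$$
\end{thmss}

The second theorem compares the monodromy operators, in the dominance order recalled in Definition \ref{prec}.

\begin{thmone}
For every prime $v \nmid p$ of $F$,
$$\WD(r_{p,\imath}(\pi)|_{G_{F_v}})^{\Fss} \prec \imath^{-1}\rec_{F_v}(\pi_v|\det|_v^{(1-n)/2}).$$
\end{thmone}

We first describe the earlier proofs. Let $G$ be the quasi-split unitary similitude group in $2n$ variables, and let $\Pi(M)$ be the representation of $G(\bA^{p,\infty})$ induced from $\pi\|\det\|^M$ on the Siegel parabolic. In \cite{HLTT} it is shown that for large $M$ this representation occurs in the $p$-adic cusp forms on $G$, and that $p$-adic cusp forms are congruent to classical ones. From this starting point, Varma builds $r_{p,\imath}(\pi)$ again while keeping track of the ramified primes. She enlarges the Hecke algebras by integral forms of Bernstein centers, which carry a pseudocharacter of Chenevier \cite{C}. She constructs pseudorepresentations valued in the enlarged algebras for classical, mod $p^m$ and $p$-adic forms, and converts them into $2n$-dimensional representations. She then extracts an $n$-dimensional summand by the group theory of \cite[\S 7]{HLTT}, and reaches general $F$ by patching \cite{So}. Hevesi \cite{He} has since proved an extension of Theorem 1$^{\sss}$ to torsion classes, using Scholze's construction and the integral Bernstein center.

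Varma's proof of Theorem 1 is a further interpolation argument, based on the types of \cite{SZ}. This step is now known to be unnecessary. A'Campo, Hevesi, Thorne and Whitmore \cite[\S 1.2]{AHTW}, working at $v \mid p$, observe that the bound follows from the semisimple statement. The underlying fact is that a generic parameter has the largest possible monodromy; see also \cite{A}. We include an elementary proof in \S\ref{monodromy}, and claim no novelty for this implication.

What is new here is the proof of Theorem 1$^{\sss}$. Since $r_{p,\imath}(\pi)$ is given, it is enough to compute its trace at one element $\sigma \in W_{F_v}$ at a time. Choose Frobenius elements $\phi_i$ at good primes $w_i$ which converge to $\sigma$ in $\Gal(\overline{F}/F)$. Let $T_{w_i}$ be the standard Hecke operator at $w_i$, and let $z_\sigma$ be the element of the Bernstein center at $v$ which records the trace of $\sigma$. On a space of classical cusp forms on $G$ of large weight we have
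$$T_{w_i} \longrightarrow z_\sigma,$$
because the Galois representations of these forms are continuous and satisfy local-global compatibility. The operators $T_{w_i} - z_\sigma$ have a common denominator, so the convergence passes through congruences to $p$-adic cusp forms, and hence to $\Pi(M)$. The eigenvalues on $\Pi(M)$ are sums of two terms, which scale differently with $M$. Comparing $M$ with $M+1$ removes the unwanted term and leaves Theorem 1$^{\sss}$.

Thus one limit and one subtraction take the place of the pseudorepresentations, the group theory and the patching. Those tools are still needed for the existence of $r_{p,\imath}(\pi)$, which the theorems presuppose, but we use only the statement (\ref{good}). The results on cusp forms that we quote from \cite{HLTT} are those on which \cite{V} also rests. They are stated in \S\ref{recollections}, and none of them concerns $r_{p,\imath}(\pi)$ at a ramified prime. The element $z_\sigma$ appears in \cite{C}, the idea of letting it act on these spaces of forms is Varma's, and the idea of varying $M$ is from \cite{HLTT}. Approximating one Hecke operator by others through the Chebotarev theorem is familiar from the proof that a $p$-adic Hecke algebra is unchanged when finitely many good primes are omitted.

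\tableofcontents

\section{Notation and Conventions}\label{notation}

We identify $\Qpbar$ with $\bC$ by $\imath$ and drop $\imath$ from the notation. All limits of scalars are $p$-adic. The absolute Galois group of a field $K$ is $G_K$, and $\epsilon$ is the $p$-adic cyclotomic character.

Let $K$ be a finite extension of $\bQ_\ell$ with $\ell \neq p$, with uniformizer $\varpi$ and Weil group $W_K$. Frobenius elements are geometric and correspond to uniformizers, so that $\epsilon|_{W_K}$ corresponds to $|\cdot|_K$. If $s$ is an irreducible finite-dimensional representation of $W_K$, then the twists $s\epsilon^j$ for $j \in \bZ$ have distinct determinants, and so are pairwise non-isomorphic.

We refer to \cite[\S 4]{Tate} for Weil--Deligne representations. If $D = (s,N)$ is one, then $D^{\Fss}$ is its Frobenius semisimplification, $D^{\sss}$ is the semisimplification of $s$, and $\tr D(\sigma)$ means $\tr s(\sigma)$. A continuous $p$-adic representation $R$ of $G_K$ has an associated Weil--Deligne representation $\WD(R)$. The two actions of $W_K$ agree on the graded pieces of the filtration by the kernels of the powers of $N$, so $\tr R(\sigma) = \tr \WD(R)(\sigma)$ for $\sigma \in W_K$.

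We write $\rec = \rec_K$ for the local Langlands correspondence of \cite{HT}. It is compatible with twisting by characters, and $\rec(\tau)^{\sss}$ is the sum of the parameters of the members of the supercuspidal support of $\tau$. In particular, if $\tau$ is an irreducible subquotient of the normalized parabolic induction of an irreducible representation $\tau_1 \otimes \cdots \otimes \tau_k$, then
\begin{equation}\label{support}
\rec(\tau)^{\sss} \cong \rec(\tau_1)^{\sss} \oplus \cdots \oplus \rec(\tau_k)^{\sss}.
\end{equation}
For an irreducible smooth representation $\tau$ of $\GL_d(K)$ and $\sigma \in W_K$, put
$$t_\sigma(\tau) = \tr \rec(\tau|\det|^{(1-d)/2})(\sigma).$$

Until Corollary \ref{general}, where they are removed, we make the following assumptions.
\begin{itemize}
\item[$(\ast)$] We have $n > 1$ and $F = F^+F_0$, where $F^+ \neq \bQ$ is totally real and $F_0$ is an imaginary quadratic field in which $p$ splits.
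\end{itemize}
Complex conjugation on $F$ is denoted by $c$. We call a prime of $F$ \emph{split} if its residue characteristic is different from $p$ and splits in $F_0$.

\section{Recollections}\label{recollections}

This section states what we need from \cite{HLTT}.

\subsection{Unitary group}

Let $\Psi_n$ be the $n \times n$ antidiagonal matrix of ones and let $J_n = \left(\begin{smallmatrix} 0 & \Psi_n \\ -\Psi_n & 0 \end{smallmatrix}\right)$. For a $\bQ$-algebra $R$ put
$$G(R) = \{(g,\mu) \in \GL_{2n}(F \otimes_\bQ R) \times R^\times : {}^tg J_n {}^cg = \mu J_n\}.$$
Let $P$ be the parabolic subgroup of block upper triangular matrices with blocks of size $n$, and let $L$ be its block diagonal Levi subgroup. The multiplier $\mu$ and the lower right block identify $L$ with $\GL_1 \times \RS^F_\bQ \GL_n$. These groups carry the integral structures of \cite[\S 1]{HLTT}.

Let $w$ be a split prime, lying over the prime $y$ of $F_0$ and the rational prime $\ell$. Projection gives
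$$G(\bQ_\ell) \cong \bQ_\ell^\times \times \prod_{w' \mid y} \GL_{2n}(F_{w'}),$$
so $\GL_{2n}(F_w)$ is a direct factor of $G(\bA^{p,\infty})$. If $\Pi$ is an irreducible admissible representation of $G(\bA^{p,\infty})$, we write $\Pi_w$ for its component on this factor. In \cite{HLTT} this is denoted $\mathrm{BC}(\Pi_\ell)_w$.

\subsection{Classical and $p$-adic cusp forms}

A \emph{weight} is an algebraic representation $\rho$ of $L$ on a finite free $\bZ_{(p)}$-module. A \emph{level} is one of the groups $U = U^p(N_1,N_2)$ of \cite{HLTT}: the product of a neat open compact subgroup $U^p \subset G(\bA^{p,\infty})$ and a subgroup of $G(\bZ_p)$ whose shape will not matter. Given a level, put
$$\cH = \bZ_p[U^p \backslash G(\bA^{p,\infty})/U^p].$$

Let $\cX^{\min}_U$ be the projective $\bZ_{(p)}$-model of the minimally compactified Shimura variety used in \cite{HLTT}, and let $\fX^{\mathrm{ord},\min}_U$ be the $p$-adic completion of its ordinary locus. A weight determines a torsion-free coherent sheaf $\cE^{\mathrm{sub}}_\rho$ of cusp forms on each of them. The spaces of \emph{classical} and \emph{$p$-adic cusp forms} are the $\cH$-modules
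$$S_\rho = H^0(\cX^{\min}_U, \cE^{\mathrm{sub}}_\rho) \otimes \bZ_p \qquad \mbox{and} \qquad V_\rho = H^0(\fX^{\mathrm{ord},\min}_U, \cE^{\mathrm{sub}}_\rho).$$
As $\bZ_p$-modules, $S_\rho$ is finite free, and $V_\rho$ is torsion-free and $p$-adically separated. Tensoring $\cE^{\mathrm{sub}}_\rho$ with the $k$-th power of the Hodge line bundle replaces $\rho$ by a weight that we call $\rho(k)$. In the notation of \cite{HLTT} it is $\rho \otimes (\wedge^{n[F:\bQ]}\Std^\vee)^{\otimes k}$.

\begin{proposition}[Lemma 5.11 and Corollary 5.12 in \cite{HLTT}]\label{classical}
Fix a level and a weight $\rho$. For all sufficiently large $k$, the $\cH$-module $S_{\rho(k)} \otimes \Qpbar$ is a finite direct sum of modules $\Sigma^{U^p}$, where each $\Sigma$ is an irreducible admissible representation of $G(\bA^{p,\infty})$ with the following property. There is a continuous representation $R_\Sigma: G_F \to \GL_{2n}(\Qpbar)$ such that
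$$\tr R_\Sigma(\sigma) = t_\sigma(\Sigma_w) \qquad \mbox{for every split prime $w$ and every $\sigma \in W_{F_w}$.}$$
\end{proposition}

The cited results apply to irreducible weights whose highest weight $(b_0,(b_{\tau,i}))$ satisfies $b_{\tau,1} + b_{\tau c,1} \leq -2n$ for all embeddings $\tau$ of $F$. Passing from $\rho$ to $\rho(k)$ lowers every $b_{\tau,i}$ by $k$, so for large $k$ they apply to each irreducible summand of $\rho(k) \otimes \Qpbar$. They come from base change to $\GL_{2n}$ and local-global compatibility in the conjugate self-dual case, of which we retain only the equality of traces.

\begin{proposition}[Lemma 6.1 in \cite{HLTT}]\label{density}
Fix a level, a weight $\rho$ and positive integers $m$ and $k_0$. As an $\cH$-module, $V_\rho/p^m$ embeds in a quotient of $\bigoplus_{k \geq k_0} S_{\rho(k)}/p^m$.
\end{proposition}

The quotient is $H^0(\fX^{\mathrm{ord},\min}_U, \cE^{\mathrm{sub}}_\rho/p^m)$, which contains $V_\rho/p^m$ because the sheaf is torsion-free. The cited lemma says that division by powers of the Hasse invariant maps the sum of the $S_{\rho(k)}$, over the multiples $k \geq k_0$ of $(p-1)p^{m-1}$, onto this module.

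\subsection{The induced representations}

\begin{definition}\label{padic}
An irreducible admissible representation $\Pi$ of $G(\bA^{p,\infty})$ is \emph{$p$-adically cuspidal} if, for some level and some weight $\rho$, the $\cH$-module $\Pi^{U^p}$ is nonzero and is a subquotient of a finite-dimensional $\cH$-stable $\Qpbar$-subspace of $V_\rho \otimes \Qpbar$.
\end{definition}

\begin{theorem}[\S\S 6.4--6.5 in \cite{HLTT}]\label{occurs}
Let $\pi$ be a regular algebraic cuspidal automorphic representation of $\GL_n(\bA_F)$. For every sufficiently large integer $M$, the unnormalized induction
$$\Pi(M) = \Ind_{P(\bA^{p,\infty})}^{G(\bA^{p,\infty})}\big(1 \times (\pi\|\det\|^M)^{p,\infty}\big)$$
has an irreducible subquotient which is $p$-adically cuspidal.
\end{theorem}

This is the geometric step in the construction of $r_{p,\imath}(\pi)$, and it is outlined in the introduction of \cite{HLTT}. There $\Pi(M)$ is found in the weight zero part of a rigid cohomology group, which is computed by overconvergent cusp forms; see the statements numbered 6.12, 6.17, 6.20 and 6.25. The finite-dimensional subspace in Definition \ref{padic} is a space of overconvergent cusp forms of bounded slope.

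\section{Hecke operators away from $p$}\label{hecke}

Fix a level. In this section $\Sigma$ denotes an arbitrary irreducible admissible representation of $G(\bA^{p,\infty})$.

\subsection{At unramified primes}\label{unramified}

For all but finitely many split primes $w$, the group $U^p$ is the product of $\GL_{2n}(\cO_{F_w})$ and a subgroup of the complementary factor of $G(\bA^{p,\infty})$. For such $w$, let $T_w \in \cH$ be the double coset of $\diag(\varpi_w,1,\dots,1) \in \GL_{2n}(F_w)$. Its eigenvalue on the spherical vector of an unramified representation is $q_w^{(2n-1)/2}$ times the sum of the Satake parameters, where $q_w$ is the order of the residue field. In other words, $T_w$ acts on $\Sigma^{U^p}$ by the scalar $t_\phi(\Sigma_w)$, for any Frobenius element $\phi \in W_{F_w}$.

\subsection{At an arbitrary split prime}

\begin{lemma}[cf.\ Proposition 3.11 in \cite{C}]\label{center}
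Let $v$ be a split prime and let $\sigma \in W_{F_v}$. There is a central element $z_\sigma \in \cH \otimes \Qpbar$ which acts on every $\Sigma^{U^p}$ by the scalar $t_\sigma(\Sigma_v)$.
\end{lemma}

\begin{proof}
Bernstein's theorem \cite[Th\'eor\`eme 2.13]{BD} identifies the center of the category of smooth representations of $\GL_{2n}(F_v)$, through its action on irreducible representations, with the ring of regular functions of the supercuspidal support. Here a function is regular if, for each supercuspidal support $\{\tau_1,\dots,\tau_k\}$, its value at the unramified twist $\{\tau_j \otimes (\chi_j \circ \det)\}$ is a Laurent polynomial in the $\chi_j(\varpi_v)$. Suppose that $\sigma$ lies over the $e$-th power of Frobenius. By (\ref{support}), the function $t_\sigma$ depends only on the supercuspidal support, and its value at that twist is
$$\sum_{j=1}^k \chi_j(\varpi_v)^e \, \tr\rec(\tau_j|\det|^{(1-2n)/2})(\sigma).$$
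So $t_\sigma$ is given by an element of the center.

This element acts on every smooth representation of $G(\bA^{p,\infty})$. It does so naturally and equivariantly, because $\GL_{2n}(F_v)$ is a direct factor. In particular it defines a central endomorphism of $C_c^\infty(G(\bA^{p,\infty})/U^p,\Qpbar)$, that is, a central element $z_\sigma$ of $\cH \otimes \Qpbar$. This module represents the functor of $U^p$-invariants, so $z_\sigma$ acts on $\Sigma^{U^p}$ as required.
\end{proof}

\section{Passing to the limit}

Fix a split prime $v$, an embedding of $W_{F_v}$ in $G_F$ coming from a place of $\overline{F}$ above $v$, and an element $\sigma \in W_{F_v}$. We show that for $p$-adically cuspidal $\Pi$ the number $t_\sigma(\Pi_v)$ is a limit of unramified Hecke eigenvalues.

\begin{lemma}\label{chebotarev}
There are split primes $w_1,w_2,\dots$ of strictly increasing residue characteristic, and Frobenius elements $\phi_i \in W_{F_{w_i}} \subset G_F$ at suitable places of $\overline{F}$ above them, such that $\phi_i \to \sigma$ in $G_F$.
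\end{lemma}

\begin{proof}
Write $\overline{F}$ as an increasing union of finite Galois extensions $K_i$ of $F$. The primes $w \nmid p$ with $F_w = \bQ_q$ for some rational prime $q$ have density one, and they are split because $F_0 \subset F_w$. By the Chebotarev density theorem, infinitely many of them are unramified in $K_i$ and have a Frobenius element which agrees with $\sigma$ on $K_i$. Choose $w_i$ and $\phi_i$ among these, inductively.
\end{proof}

We fix such a sequence. It does not depend on any level, weight or representation.

\begin{proposition}\label{limit}
If $\Pi$ is $p$-adically cuspidal, then $t_{\phi_i}(\Pi_{w_i}) \to t_\sigma(\Pi_v)$.
\end{proposition}

\begin{proof}
Take a level and a weight $\rho$ as in Definition \ref{padic}. After discarding finitely many $i$, we can form the elements
$$h_i = T_{w_i} - z_\sigma \in \cH \otimes \Qpbar.$$
They commute, since $z_\sigma$ is central and the $T_{w_i}$ come from different factors of $G(\bA^{p,\infty})$. By \S\ref{hecke}, $h_i$ acts on $\Pi^{U^p}$ by the scalar $\lambda_i = t_{\phi_i}(\Pi_{w_i}) - t_\sigma(\Pi_v)$. We must show that $\lambda_i \to 0$.

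If commuting operators on a finite-dimensional space act by scalars on a nonzero subquotient, then they have a common eigenvector with those eigenvalues. So there is a nonzero $f \in V_\rho \otimes \Qpbar$ with $h_i f = \lambda_i f$ for all $i$. Choose a finite extension of $\bQ_p$ over which $f$ and $z_\sigma$ are defined; it then contains every $\lambda_i$. Let $\cO$ be its ring of integers, let $\fm$ be the maximal ideal, and put $V = V_\rho \otimes \cO$. As $V$ is torsion-free and separated, we may scale $f$ so that $f \in V$ and $f \notin \fm V$. Choose $d \geq 0$ with $p^d z_\sigma \in \cH \otimes \cO$. Then $p^d h_i \in \cH \otimes \cO$ for \emph{every} $i$.

Choose $k_0 \geq 1$ such that Proposition \ref{classical} holds for all $k \geq k_0$, and consider one such $k$. On each of the finitely many summands $\Sigma^{U^p}$ of $S_{\rho(k)} \otimes \Qpbar$, the element $h_i$ acts by the scalar
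$$t_{\phi_i}(\Sigma_{w_i}) - t_\sigma(\Sigma_v) = \tr R_\Sigma(\phi_i) - \tr R_\Sigma(\sigma).$$
This tends to $0$ because $R_\Sigma$ is continuous. Hence the matrix of $p^d h_i$ in an $\cO$-basis of $S_{\rho(k)} \otimes \cO$ tends to $0$.

Now fix $m \geq 1$. An element of $\bigoplus_{k \geq k_0} (S_{\rho(k)} \otimes \cO)/p^m$ has finitely many nonzero components, so it is killed by $p^d h_i$ for all large $i$. The same is then true of each element of a quotient of this module, and therefore, by Proposition \ref{density}, of each element of $V/p^m$. Applied to $f$, this gives
$$p^d \lambda_i f \in p^m V \qquad \mbox{for all large $i$.}$$
Since $V$ is torsion-free and $f \notin \fm V$, it follows that $\lambda_i \in p^{m-d}\cO$ for all large $i$. As $m$ was arbitrary, $\lambda_i \to 0$.
\end{proof}

\section{Bounding the monodromy}\label{monodromy}

This section is purely local. Let $K$ be a finite extension of $\bQ_\ell$ with $\ell \neq p$. For an irreducible representation $s$ of $W_K$ with open kernel, let $\Sp_m(s)$ be the Weil--Deligne representation $s \oplus s\epsilon \oplus \cdots \oplus s\epsilon^{m-1}$ in which $N$ kills the last summand and maps each of the others isomorphically to the next. Its \emph{segment} is the set $\{s, s\epsilon, \dots, s\epsilon^{m-1}\}$. Every Frobenius semisimple Weil--Deligne representation is a direct sum of representations $\Sp_m(s)$, and so has a well-defined multiset of segments.

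\begin{definition}[\cite{V}]\label{prec}
Let $\omega$ be a class of irreducible representations of $W_K$ with open kernel, up to unramified twist. For a Frobenius semisimple $D$, let $m_{1,\omega}(D) \geq m_{2,\omega}(D) \geq \cdots$ be the sizes of those segments of $D$ which lie in $\omega$, followed by zeros. We write $D \prec D'$ if
$$m_{1,\omega}(D) + \cdots + m_{k,\omega}(D) \leq m_{1,\omega}(D') + \cdots + m_{k,\omega}(D') \qquad \mbox{for all $\omega$ and all $k \geq 1$.}$$
\end{definition}

Two segments are \emph{linked} if their union is a segment and neither contains the other. If $\tau$ is an irreducible generic representation of $\GL_n(K)$, then no two segments of $\rec(\tau)$ are linked. This is Zelevinsky's classification of generic representations \cite[Theorem 9.7]{Z}, expressed in terms of parameters.

\begin{proposition}[cf.\ \cite{A,AHTW}]\label{generic}
Let $D' = \rec(\tau)$ with $\tau$ irreducible and generic. If $D$ is Frobenius semisimple and $D^{\sss} \cong (D')^{\sss}$, then $D \prec D'$.
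\end{proposition}

\begin{proof}
Let $\mu(s)$ be the multiplicity of an irreducible $s$ in $D^{\sss}$. For both $D$ and $D'$, it is the number of segments containing $s$. For $j \geq 0$ let $c_j(D,s)$ be the number of segments of $D$ containing all of $s, s\epsilon, \dots, s\epsilon^j$. We claim that
\begin{equation}\label{count}
c_j(D,s) \leq \min\{\mu(s), \mu(s\epsilon), \dots, \mu(s\epsilon^j)\} = c_j(D',s).
\end{equation}
The inequality is clear, and so is the equality for $j = 0$. For $j \geq 1$, index the segments of $D'$. Let $A$ be the set of indices of those containing $s,\dots,s\epsilon^{j-1}$, and let $B$ be the set of indices of those containing $s\epsilon^j$. A segment indexed by $A \smallsetminus B$ contains $s$ and ends at $s\epsilon^{j-1}$. A segment indexed by $B \smallsetminus A$ contains $s\epsilon^j$ but not $s$. Two such segments would be linked, so $A \subset B$ or $B \subset A$. Hence $c_j(D',s) = \min\{c_{j-1}(D',s), \mu(s\epsilon^j)\}$, and (\ref{count}) follows by induction.

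Fix $\omega$ and write $m_i = m_{i,\omega}(D)$ and $m_i' = m_{i,\omega}(D')$. A segment of size $m$ contains $\max(m-j,0)$ segments of size $j+1$. Summing (\ref{count}) over $s \in \omega$ therefore gives
$$\sum_i \max(m_i - j,0) \leq \sum_i \max(m_i' - j,0) \qquad \mbox{for all $j \geq 0$.}$$
Given $k \geq 1$, take $j = m_k'$. Then
\[
\sum_{i \leq k} m_i \leq kj + \sum_i \max(m_i - j,0) \leq kj + \sum_i \max(m_i' - j,0) = \sum_{i \leq k} m_i'. \qedhere
\]
\end{proof}

\section{From $G$ to $\GL_n$}

\begin{theorem}\label{splitcase}
Assume $(\ast)$, and let $\pi$ be a regular algebraic cuspidal automorphic representation of $\GL_n(\bA_F)$. Then for every split prime $v$,
$$\WD(r_{p,\imath}(\pi)|_{G_{F_v}})^{\sss} \cong \rec(\pi_v|\det|^{(1-n)/2})^{\sss}.$$
\end{theorem}

\begin{proof}
Write $r = r_{p,\imath}(\pi)$. Let $M$ be large, and let $\Pi$ be a $p$-adically cuspidal irreducible subquotient of $\Pi(M)$, as given by Theorem \ref{occurs}.

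We first compute the traces of $\Pi$ at a split prime $w$. Let $\pi_w'$ be the contragredient of $\pi_{{}^cw}$, viewed as a representation of $\GL_n(F_w)$ through $c$. An element $\diag(g_1,g_2) \in \GL_{2n}(F_w)$ lies in $L(\bA^{p,\infty})$. Its lower right block is $g_2$ at $w$ and ${}^c(\Psi_n\,{}^tg_1^{-1}\Psi_n)$ at ${}^cw$, and the modulus character of $P$ takes the value $|\det g_1|^n|\det g_2|^{-n}$ on it. So $\Pi_w$ is a subquotient of the normalized induction of
$$\pi_w'|\det|^{-M-n/2} \otimes \pi_w|\det|^{M+n/2}.$$
By (\ref{support}), for every $\gamma \in W_{F_w}$ we have
\begin{equation}\label{twoterms}
\epsilon(\gamma)^{M}\, t_\gamma(\Pi_w) = \epsilon(\gamma)^{2M}\, t_\gamma(\pi_w) + \epsilon(\gamma)^{-n}\, t_\gamma(\pi_w').
\end{equation}
The last term does not depend on $M$.

Let $\sigma \in W_{F_v}$, and take $w_i$ and $\phi_i$ as in Lemma \ref{chebotarev}. Since $\epsilon(\phi_i) \to \epsilon(\sigma)$, Proposition \ref{limit} and (\ref{twoterms}) give
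$$\epsilon(\phi_i)^{2M}\, t_{\phi_i}(\pi_{w_i}) + \epsilon(\phi_i)^{-n}\, t_{\phi_i}(\pi_{w_i}') \longrightarrow \epsilon(\sigma)^{2M}\, t_\sigma(\pi_v) + \epsilon(\sigma)^{-n}\, t_\sigma(\pi_v').$$
This holds for every large $M$. Subtracting it from the same statement for $M+1$, we obtain
$$\epsilon(\phi_i)^{2M}\big(\epsilon(\phi_i)^2 - 1\big)\, t_{\phi_i}(\pi_{w_i}) \longrightarrow \epsilon(\sigma)^{2M}\big(\epsilon(\sigma)^2 - 1\big)\, t_\sigma(\pi_v).$$
On the other hand, (\ref{good}) shows that $t_{\phi_i}(\pi_{w_i}) = \tr r(\phi_i)$ for large $i$, and this tends to $\tr r(\sigma)$. Therefore
\begin{equation}\label{traces}
\big(\epsilon(\sigma)^2 - 1\big)\big(\tr r(\sigma) - t_\sigma(\pi_v)\big) = 0 \qquad \mbox{for all $\sigma \in W_{F_v}$.}
\end{equation}

Consider the virtual representation
$$X = [\WD(r|_{G_{F_v}})^{\sss}] - [\rec(\pi_v|\det|^{(1-n)/2})^{\sss}]$$
of $W_{F_v}$. By (\ref{traces}), $X$ and $X \otimes \epsilon^2$ have the same character. Characters of irreducible finite-dimensional representations are linearly independent, so $X = X \otimes \epsilon^2$. If an irreducible $s$ had nonzero multiplicity in $X$, then so would each of the infinitely many distinct representations $s\epsilon^{2j}$, which is impossible. Hence $X = 0$.
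\end{proof}

\begin{corollary}\label{general}
Let $E$ be any CM or totally real field, let $n \geq 1$, and let $\pi$ be a regular algebraic cuspidal automorphic representation of $\GL_n(\bA_E)$. Then Theorem 1$^{\sss}$ and Theorem 1 hold for $\pi$ at every prime $v \nmid p$ of $E$.
\end{corollary}

\begin{proof}
The local components of a cuspidal representation of $\GL_n$ are generic \cite{Sha}, and so are their twists. By Proposition \ref{generic}, it is therefore enough to prove Theorem 1$^{\sss}$. For $n = 1$ this is class field theory, so suppose that $n > 1$.

Let $\ell$ be the residue characteristic of $v$. Choose a rational prime $q \nmid 2p\ell$ above which $E$ and $\pi$ are unramified, and a negative integer $a$ with $a \equiv 1 \bmod 8p\ell$ and $a \equiv q \bmod q^2$. In $F_0 = \bQ(\sqrt{a})$ the primes $p$ and $\ell$ split and $q$ ramifies. So $F = EF_0$ is an imaginary CM field, quadratic over $E$, in which $v$ splits and the primes of $E$ above $q$ ramify. If $\eta$ is the quadratic character of $F/E$, then $\pi \otimes (\eta \circ \det)$ is ramified above $q$, and hence is not isomorphic to $\pi$. By \cite[Chapter 3, Theorems 4.2 and 5.1]{AC}, there is then a cuspidal representation $\pi_F$ of $\GL_n(\bA_F)$ which is the local base change of $\pi$ at every place. In particular $\pi_F$ is regular algebraic.

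The semisimple representations $r_{p,\imath}(\pi_F)$ and $r_{p,\imath}(\pi)|_{G_F}$ are isomorphic, by (\ref{good}) and the Chebotarev density theorem. For a prime $u \mid v$ of $F$ we have $F_u = E_v$ and $(\pi_F)_u \cong \pi_v$. So Theorem 1$^{\sss}$ for $(E,\pi,v)$ is the same assertion as Theorem 1$^{\sss}$ for $(F,\pi_F,u)$. If $E \neq \bQ$, then $F$ satisfies $(\ast)$ and $u$ is split, so the latter is Theorem \ref{splitcase}. If $E = \bQ$, then it is covered by the case just treated, since $F \neq \bQ$.
\end{proof}

\end{document}
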